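\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\def\bp{\bar{\partial}}
\def\vG{{\vec{\Gamma}}}
\def\tE{{\widetilde{E}}}
\def\bft{{\mathbf{t}}}
\def\bfs{{\mathbf{s}}}
\def\bfi{{\mathbf{i}}}
\def\bfj{{\mathbf{j}}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\ep{\epsilon}
\def\Re{\operatorname{Re}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{Renormalization of holomorphic Feynman graph integrals by torus averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
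\maketitle

\begin{abstract}
Wang and Yan proved that the heat kernel, Cauchy principal value and zeta
function renormalizations of a holomorphic Feynman graph integral on a closed
real-analytic K\"ahler manifold exist and define the same current. We give a
short proof of this theorem. In suitable sector coordinates on the
configuration space, the average of the integrand over a compact torus is
absolutely integrable, and all three regularizations are invariant under that
torus. The theorem then follows by dominated convergence. The proof starts from
the standard heat kernel expansion and does not require real analyticity.
\end{abstract}

\tableofcontents

\section{Introduction}

A perturbative field theory on a manifold $M$ attaches to each graph $\vG$ an
integral over $M^{|\vG_0|}$, with one copy of $M$ for each vertex and one
propagator for each edge. Propagators are singular on the diagonal, so the
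integral has to be regularized. One then asks whether the regularization can be
removed, and whether the result depends on the method. For Chern--Simons theory
both questions are settled by absolute convergence, which was proved by
Axelrod--Singer \cite{AS} and Kontsevich \cite{Ko}.

In holomorphic field theories the integrals need not converge absolutely, and
their finiteness comes from cancellation. Finiteness was established in complex
dimension one in \cite{Li,LZ}, for one-loop graphs in \cite{CL,Wi}, and for all
graphs on $\C^n$ in \cite{Wa}; see also \cite{BGKWY}. On closed real-analytic
K\"ahler manifolds, Wang and Yan constructed the integrals as Cauchy principal
values \cite{WY1}. They later showed that the heat kernel and zeta function
methods converge to the same value \cite{WY2}.

\subsection*{Main results}

We give a new proof of the main theorem of \cite{WY2} (Theorems 1.1 and 5.1
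there), under weaker hypotheses. The definitions are recalled in
\S\ref{sec:setup}.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Consider a holomorphic field theory on a closed K\"ahler manifold, with smooth
metrics on the manifold and on the bundle of fields. For every decorated
directed graph $\vG$ and every smooth form $\Phi$ on $M^{|\vG_0|}$, the heat
kernel, Cauchy principal value and zeta function renormalizations of the graph
integral exist and are equal. As a function of $\Phi$, their common value
$W(\vG,\Phi)$ is a current.
\end{thm}

Everything is deduced from one estimate. Let $\Theta_\bft(\Phi)$ be the
integrand at fixed Schwinger parameters $\bft=(t_e)_{e\in\vG_1}$. Let $h$ be the
function on $M^{|\vG_0|}$ used to cut out the diagonals in the principal value.

\begin{thm}[Theorem \ref{thm:estimate}]\label{intro:estimate}
For $0<\delta<1/|\vG_1|$ there are $C,c>0$ and an integer $\ell$ such that, for
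all $\ep\ge0$, $\bft$ and $\Phi$,
\[
\Big|\int_{\{h>\ep\}}\Theta_\bft(\Phi)\Big|
\le C\|\Phi\|_{C^\ell}\prod_{e\in\vG_1}t_e^{\delta-1}e^{-ct_e}.
\]
\end{thm}

The right-hand side is integrable in $\bft$, so Theorem \ref{intro:main} follows
by dominated convergence.

The reason for the estimate can be seen on $\C$. With $x=z-w$, the propagator at
time $t$ is a constant multiple of
\[
\frac{\bar x}{t^2}\,e^{-|x|^2/2t}
=\frac1x\cdot\frac{\sigma e^{-\sigma/2}}{t},
\qquad \sigma=\frac{|x|^2}{t}.
\]
The second factor is invariant under rotations of $x$, and its integral over $t$
does not depend on $x$. A product of $k$ such propagators has the pole $x^{-k}$,
but the average of $x^{-k}\Phi$ over a circle centered at $0$ is bounded by a
multiple of $\|\Phi\|_{C^k}$. We show that the same argument works for any graph
on any K\"ahler manifold, once each difference of two points is written as a
monomial times a nonzero vector.

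The proof in \cite{WY2} treats the renormalizations separately. For the heat
kernel it uses wonderful compactifications of a complexified Schwinger space,
semistable morphisms and a smoothness theorem for pushforwards. For the
principal value it uses Mellin asymptotics and a calculus of generalized
logarithmic singularities. Both parts rest on the structure theorem for the
propagator proved in \cite{WY1}, and they are joined by analytic continuation.
None of these results is used here. Apart from basic K\"ahler geometry, we quote
only the standard heat kernel facts stated in Theorem \ref{thm:BGV}. On the
other hand, the method of \cite{WY2} also gives a smooth extension of the
integrals to a compactified Schwinger space, and from it an anomaly formula. Our
argument bypasses these two further statements and does not reprove them.

Several of the ideas have earlier sources. The filtration in \S\ref{sec:kernel}
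is a version of the regular expressions of \cite{WY1}, which are studied there
by Getzler's rescaling \cite{Ge}. We prove what we need directly from the
transport equations. The homogeneity used in Proposition \ref{prop:edge} is
familiar from Bochner--Martinelli residue currents \cite{PTY}. Our sectors are a
smooth version of those of Hepp \cite{He}, in coordinates like those of
\cite{DP}. Cancelling a holomorphic pole by Taylor expansion and rotation goes
back to \cite{HL,CH}, and circle actions also play a role in \cite{WY2}. The
closest earlier arguments are those of Samuelsson \cite[\S5]{Sa} and
Bj\"ork--Samuelsson \cite{BS} on regularized products of residue currents. From
them we take two devices: treating ratios such as $\sigma$ as independent
parameters during the Taylor expansion, and making one sharp cutoff invariant by
absorbing a unit into a coordinate. The point of the present paper is that these
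devices apply with the Schwinger parameters in the role of the regularization
parameters, and then control all three renormalizations at once.

\section{Feynman graph integrals and their renormalizations}\label{sec:setup}

This section fixes the setting, which is that of \cite[\S2]{WY2} without the
analyticity assumption, and gives the precise statements. The letters $C$ and
$c$ denote positive constants that may change from line to line.

\subsection{The propagator}

Let $M$ be a closed K\"ahler manifold of complex dimension $n\ge1$, with
distance function $\rho$. Let $E$ be a Hermitian holomorphic vector bundle with
a non-degenerate holomorphic pairing $\omega:E\otimes E\to K_M$, and put
$\tE=E\otimes\Lambda^\bullet T^*_{0,1}M$. Using the Koszul sign rule, we regard
sections of $\tE\boxtimes\tE$ as $(0,\bullet)$-forms on $M\times M$ with values
in $E\boxtimes E$. On such forms $\bp$ denotes the Dolbeault operator of the
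product. The adjoint $\bp^*$, the Dolbeault Laplacian $\Delta$ and the
connection $\nabla$ induced by the Chern connections act on the first factor
only. Brackets are graded commutators. Since $\bp^*$ anticommutes with the
Dolbeault operator of the second factor, we have $\Delta=[\bp,\bp^*]$.

Near a point of the diagonal we use two copies $z,w$ of the same holomorphic
coordinates, and we put $x=z-w$. Let $\iota_j$ be contraction with
$\p/\p\bar z_j$. As $M$ is K\"ahler, in a holomorphic frame of $E$ with
connection matrices $\mathsf C^E_i$ we have
\begin{equation}\label{eq:adjoint}
\bp^*=-\sum_{i,j}g^{i\bar j}(z)\,\iota_j\big(\p_{z_i}+\mathsf C^E_i(z)\big).
\end{equation}

The heat kernel $H_t$ is the solution of $(\p_t+\Delta)H_t=0$ that tends, as
$t\to0$, to the kernel of the identity with respect to $\omega$. Locally this
limit is the Dirac distribution of $\{x=0\}$, multiplied by
$d\bar x_1\wedge\dots\wedge d\bar x_n$ and by a section of $E\boxtimes E$
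determined by $\omega$. We put
\[
K_t=\bp^*H_t,\qquad P_t=H_t-dt\wedge K_t,
\]
and call $P_t$ the \textbf{propagator in Schwinger space}.

Near the diagonal let $\phi=\rho^2/2$, and let $R$ be the gradient of $\phi$ in
the first variable. By the Bochner--Kodaira formula, $2\Delta-\nabla^*\nabla$ is
a bundle endomorphism. Since $|R|^2=2\phi$, it follows that
\begin{equation}\label{eq:conjugate}
t^ne^{\phi/t}\circ(\p_t+\Delta)\circ t^{-n}e^{-\phi/t}
=\p_t+t^{-1}T+\Delta,\qquad T=\nabla_R+q.
\end{equation}
Here $q=-\frac12d_z^*d_z\phi-n$ is a smooth function vanishing on the diagonal.
The following facts are \cite[Theorems 2.26 and 2.30, Proposition 2.37]{BGV},
applied to $2\Delta$.

\begin{thm}\label{thm:BGV}
\begin{enumerate}[(1)]
\item There are smooth forms $u_j$ on a fixed neighborhood of the diagonal, with
$u_j=0$ for $j<0$, such that
\begin{equation}\label{eq:transport}
(T+j)u_j=-\Delta u_{j-1}
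\end{equation}
and the following holds. Let $\chi$ be a cutoff supported in that neighborhood
and equal to $1$ near the diagonal. For every $\ell$ and all large $N$, the form
\[
H_t-\chi\,t^{-n}e^{-\phi/t}\sum_{j=0}^Nt^ju_j
\]
is bounded in $C^\ell(M\times M)$ for $0<t\le1$.
\item As $t\to\infty$, $H_t$ converges exponentially fast in every $C^\ell$ norm
to the kernel of the harmonic projection.
\end{enumerate}
\end{thm}

By the initial condition, the value of $u_0$ at each point of the diagonal is a
multiple of $d\bar x_1\wedge\dots\wedge d\bar x_n$. Moreover, $\bp^*$
annihilates harmonic forms. Hence, for every $\ell$, every compact set
$Q\subset M\times M$ disjoint from the diagonal, and all $t>0$,
\begin{equation}\label{eq:crude}
\|K_t\|_{C^\ell(M\times M)}\le Ct^{-n-1-\ell}e^{-ct},
\qquad
\|K_t\|_{C^\ell(Q)}\le Ce^{-ct}.
\end{equation}

\subsection{Graph integrands}

A \textbf{decorated directed graph} $\vG$ has a finite ordered vertex set
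$\vG_0$ and a finite ordered set $\vG_1$ of directed edges. Multiple edges and
self-loops are allowed. Each vertex $v$, of valence $k$ say, carries a Dolbeault
holomorphic Lagrangian density $I_v$. This is a $k$-linear operator on sections
of $\tE$ which, in holomorphic coordinates and frames, is a finite sum of terms
\[
(\varphi_1,\dots,\varphi_k)\longmapsto
\gamma\wedge\p_z^{\bfj_1}\varphi_1^{a_1}\wedge\dots\wedge
\p_z^{\bfj_k}\varphi_k^{a_k},
\]
where $\gamma$ is a smooth $(n,\bullet)$-form and the $\bfj_i$ are
multi-indices. We assume $\vG_1\ne\varnothing$, since otherwise the integrand
below is smooth and there is nothing to renormalize.

Put $X=M^{|\vG_0|}$, and let $\pi_e:X\to M\times M$ record the two endpoints of
the edge $e$. Place $P_{t_e}$ on each edge $e$, apply $I_v$ at each vertex $v$,
and multiply by $\Phi\in\Omega^\bullet(X)$. The result is a smooth form
$\widetilde W(\vG,\Phi)$ on $(0,\infty)^{|\vG_1|}\times X$. Only its component
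of top degree is integrated. We write this component as
$d\bft\wedge\Theta_\bft(\Phi)$.

On a product of coordinate charts, $\Theta_\bft(\Phi)$ is thus the top-degree
part of a finite sum of terms
\begin{equation}\label{eq:term}
\gamma\wedge\bigwedge_{e\in\vG_1}\pi_e^*\kappa_{e,t_e}\wedge\Phi.
\end{equation}
Here $\gamma$ is a smooth form independent of $\bft$ and $\Phi$. Each
$\kappa_{e,t}$ is a scalar-valued form, namely a component of some derivative
$\p_z^\bfi\p_w^\bfj K_t$ in a holomorphic frame of $E\boxtimes E$. We use
nothing else about the decorations.

\subsection{The three renormalizations}

A \textbf{fake distance} is a function $\tilde\rho\ge0$ on $M\times M$ that has
smooth square, vanishes only on the diagonal, and equals $\rho$ near it. Fix
one, and put
\[
h=\prod_{v<v'}\tilde\rho^{\,2}(p_v,p_{v'}),\qquad (p_v)_{v\in\vG_0}\in X.
\]
For $\bfs\in\C^{|\vG_1|}$ write $\bft^{[\bfs]}=\prod_et_e^{s_e}/\Gamma(s_e+1)$.

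\begin{defn}
Whenever the limits exist, put
\begin{align*}
W^{\mathrm{HK}}(\vG,\Phi,\bfs)
&=\lim_{\ep\to0,\,L\to\infty}\int_{(\ep,L)^{|\vG_1|}}
\bft^{[\bfs]}\Big(\int_X\Theta_\bft(\Phi)\Big)d\bft,\\
W^{\mathrm{CPV}}(\vG,\Phi,\bfs)
&=\lim_{\ep\to0}\int_{\{h>\ep\}}
\Big(\int_{(0,\infty)^{|\vG_1|}}\bft^{[\bfs]}\,\Theta_\bft(\Phi)\,d\bft\Big),
\end{align*}
where the second limit is required to be independent of $\tilde\rho$. Let
$W^{\mathrm{ZF}}(\vG,\Phi,\bfs)$ be the analytic continuation, from the region
where all $\Re s_e$ are large, of the Lebesgue integral
\[
\int_{(0,\infty)^{|\vG_1|}\times X}\bft^{[\bfs]}\,d\bft\wedge\Theta_\bft(\Phi).
\]
The values at $\bfs=0$ are the \textbf{heat kernel}, \textbf{Cauchy principal
value} and \textbf{zeta function renormalizations}.
\end{defn}

\begin{thm}\label{thm:main}
Let $\vG$ be a decorated directed graph and $\Phi\in\Omega^\bullet(X)$. On the
domain where $\Re s_e>-1/|\vG_1|$ for all $e$, the three functions above exist,
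are holomorphic, and satisfy
\[
W^{\mathrm{HK}}(\vG,\Phi,\bfs)=W^{\mathrm{CPV}}(\vG,\Phi,\bfs)
=W^{\mathrm{ZF}}(\vG,\Phi,\bfs).
\]
For each such $\bfs$, and in particular for $\bfs=0$, the common value defines a
current on $X$.
\end{thm}

In \S\ref{sec:comparison} we deduce this from the following estimate, whose
proof occupies \S\ref{sec:kernel} and \S\ref{sec:average}.

\begin{thm}\label{thm:estimate}
Fix $\vG$, $\tilde\rho$ and $0<\delta<1/|\vG_1|$. There are $C,c>0$ and an
integer $\ell\ge0$ such that
\[
\Big|\int_{\{h>\ep\}}\Theta_\bft(\Phi)\Big|
\le C\|\Phi\|_{C^\ell(X)}\prod_{e\in\vG_1}t_e^{\delta-1}e^{-ct_e}
\]
for all $\ep\ge0$, $\bft\in(0,\infty)^{|\vG_1|}$ and
$\Phi\in\Omega^\bullet(X)$.
\end{thm}

\section{The propagator near the diagonal}\label{sec:kernel}

The aim of this section is Proposition \ref{prop:edge}, which extends the
factorization of the propagator on $\C$ given in the introduction. We fix
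$p\in M$, together with holomorphic coordinates and a holomorphic frame of $E$
near $p$.

\subsection{An antiholomorphic filtration}

Let $\cA$ be the algebra of germs at $(p,p)$ of smooth $(0,\bullet)$-forms. Let
$\cI\subset\cA$ be the ideal generated by the $\bar x_i$, and $\cJ$ the ideal
generated by the $\bar x_i$ and the $d\bar x_i$. For $k\ge0$, the power $\cJ^k$
consists of the finite sums of terms
\begin{equation}\label{eq:generators}
\bar x^\bfi\,d\bar x^I\wedge b,\qquad |\bfi|+|I|=k,\quad b\in\cA.
\end{equation}
We put $\cJ^k=\cA$ for $k<0$. A bundle-valued form lies in $\cJ^k$ if its
components do.

We say that an operator has \textbf{weight} $d$ if it maps $\cJ^k$ into
$\cJ^{k+d}$ for all $k$. By the Leibniz rule, $\bp$, $\p_{z_i}$, $\p_{w_i}$ and
\[
\iota:=\sum_j\bar x_j\,\iota_j
\]
have weight $0$, and $\iota_j$ has weight $-1$. By \eqref{eq:adjoint}, both
$\bp^*$ and $\Delta=[\bp,\bp^*]$ have weight $-1$.

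Let $z(\tau)$, $0\le\tau\le1$, be the short geodesic from $w$ to $z$, and let
$y=\dot z(0)\in\C^n$. Points near $(p,p)$ are smoothly parametrized by $(y,w)$,
and $R$ generates the real dilations of $y$. Let $\theta_i$ be the covector at
$z$ obtained from the covector $d\bar z_i$ at $w$ by parallel transport along
the geodesic.

\begin{lem}\label{lem:geodesic}
\begin{enumerate}[(1)]
\item The $\bar y_i$ generate $\cI$, and $\phi=\sum\phi_{ij}x_i\bar x_j$ for a
smooth positive definite Hermitian matrix $(\phi_{ij})$.
\item $\theta_i-d\bar z_i\in\cI$.
\item $\iota_R-\iota$ has weight $1$, where $\iota_R$ is contraction with $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Because $M$ is K\"ahler, the Levi-Civita connection preserves $T^{1,0}M$, and
its connection form there is of type $(1,0)$, say $\sum\mathsf C_i\,dz_i$. The
complex matrix $B(\tau)$ of parallel transport from $w$ to $z(\tau)$ is smooth
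in $(\tau,y,w)$ and satisfies
\[
\dot z=By,\qquad \dot B=-\sum_i(By)_i\,\mathsf C_i\,B,\qquad B(0)=1.
\]
Integrating, we get $B(\tau)=1+\sum_iy_iB_i(\tau,y,w)$ with smooth $B_i$. We
also get $x=Sy$, where $S=\int_0^1B\,d\tau$ is invertible near $y=0$. Since
$\phi=\frac12|y|^2_w$ is a positive Hermitian form in $y$, this proves (1).

It follows that the matrices $\overline{B(1)}$ and $\overline S$ are congruent
to $1$ modulo $\cI$. Now $\theta=\overline{B(1)}^{\,-1}d\bar z$, which gives
(2). Finally, $R$ is the velocity of the geodesic at $\tau=1$, so
\[
\iota_R-\iota=\sum_j\big((\overline{B(1)}-\overline S)\,\bar y\big)_j\,\iota_j.
\]
The coefficients lie in $\cI^2$, which gives (3).
\end{proof}

\subsection{The heat coefficients}

\begin{lem}\label{lem:radial}
We have $u_0\in\cJ^n$. If $u$ is smooth, $j\ge1$ and $(T+j)u\in\cJ^k$, then
$u\in\cJ^k$.
\end{lem}

\begin{proof}
Put $\eta_i=\theta_i-d\bar w_i$. By Lemma \ref{lem:geodesic}, $\cJ$ is generated
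by the $\bar y_i$ and the $\eta_i$. The function
$f=\exp(-\int_0^1q(\tau y,w)\,d\tau/\tau)$ is smooth and satisfies $Rf=-qf$.
Choose a smooth frame $(e_a)$ of $E\boxtimes E$ that is parallel along the rays
$\tau\mapsto(\tau y,w)$. The forms
\[
f\,\eta^I\wedge d\bar w^J\otimes e_a
\]
constitute a frame annihilated by $T$. So $T$ acts on the coefficients in this
frame as the vector field $R$. A form lies in $\cJ^k$ exactly when each
coefficient with $|I|<k$ lies in $\cI^{k-|I|}$.

For a smooth function $g$ and $j\ge1$ we have
\[
g(y,w)=\int_0^1\tau^{j-1}\big((R+j)g\big)(\tau y,w)\,d\tau.
\]
This integral preserves divisibility by any monomial in $\bar y$, which proves
the second assertion. Since $Tu_0=0$, the coefficients of $u_0$ do not depend on
$y$. At $y=0$ we have $\eta_i=d\bar x_i$, so only those with $|I|=n$ can be
nonzero. This proves the first assertion.
\end{proof}

\begin{prop}\label{prop:coefficients}
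For every $j$, both $u_j$ and $\bp^*u_j$ lie in $\cJ^{n-j}$.
\end{prop}

\begin{proof}
Since $\Delta$ has weight $-1$, the claim for $u_j$ follows by induction from
\eqref{eq:transport} and Lemma \ref{lem:radial}.

For $\bp^*u_j$ we must gain one order over the weight of $\bp^*$. Conjugation as
in \eqref{eq:conjugate} turns $\bp$ into $\bp-t^{-1}\bp\phi\wedge$ and $\bp^*$
into $\bp^*+t^{-1}\iota_R$. Inserting this in $\Delta=[\bp,\bp^*]$ and comparing
coefficients of $t^{-1}$, we find
\[
T+n=\cL-[\bp\phi\wedge,\bp^*],\qquad \cL:=[\bp,\iota_R].
\]
The operator $[\bp\phi\wedge,\bp^*]$ commutes with $\bp^*$, because
$(\bp^*)^2=0$. The even derivation $[\bp,\iota]$ fixes $\bar x_i$ and
$d\bar x_i$, kills $d\bar w_i$, and maps functions into $\cI$. It therefore acts
on $\cJ^k/\cJ^{k+1}$ as multiplication by $k$. By Lemma \ref{lem:geodesic}(3),
so does $\cL$. For $u\in\cJ^k$ we obtain
\[
\bp^*Tu-T\bp^*u=\bp^*\cL u-\cL\bp^*u
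\equiv k\,\bp^*u-(k-1)\,\bp^*u=\bp^*u\pmod{\cJ^k}.
\]
Applying $\bp^*$ to \eqref{eq:transport} now gives, for $j\ge0$,
\[
(T+j+1)\,\bp^*u_j\equiv-\Delta\,\bp^*u_{j-1}\pmod{\cJ^{n-j}}.
\]
By induction on $j$, starting from $u_{-1}=0$, the right-hand side lies in
$\cJ^{n-j}$. Lemma \ref{lem:radial} completes the induction.
\end{proof}

For $k\in\Z$ put
\[
\cK^k=\iota\,\cJ^k+\cJ^{k+1}.
\]
Thus $\cK^k=\cA$ for $k<0$, and $\cK^k\subset\cJ$ for $k\ge0$.

\begin{prop}\label{prop:expansion}
Let $\kappa_t$ be a component of $\p_z^\bfi\p_w^\bfj K_t$, and put
$k_0=n+|\bfi|+|\bfj|$. There are a neighborhood $U$ of $p$ and forms
$a_k\in\cK^k$, $k\le k_0$, smooth near $\overline U\times\overline U$, with the
following property. For every $\ell$ and all large $N$,
\begin{equation}\label{eq:expansion}
\kappa_t=e^{-\phi/t}\sum_{k=-N}^{k_0}t^{-k-1}a_k+r_t,
\qquad \sup_{0<t\le1}\|r_t\|_{C^\ell(U\times U)}<\infty.
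\end{equation}
\end{prop}

\begin{proof}
We differentiate the expansion in Theorem \ref{thm:BGV} term by term. For $K_t$
itself this gives $a_k=\iota_Ru_{n-k}+\bp^*u_{n-k-1}$, which lies in $\cK^k$ by
Proposition \ref{prop:coefficients} and Lemma \ref{lem:geodesic}(3). A further
derivative $D=\p_{z_i}$ or $\p_{w_i}$ replaces $a_k$ by $Da_k-(D\phi)a_{k-1}$.
The first term lies in $\cK^k$ because $D$ has weight $0$ and commutes with
$\iota$. The second does because $D\phi$ is a function in $\cI$, by Lemma
\ref{lem:geodesic}(1).
\end{proof}

The condition $a_k\in\cK^k$ restricts only the finitely many $a_k$ with $k\ge0$.
We always take $U$ so small that the identities expressing these conditions, and
the formula for $\phi$ in Lemma \ref{lem:geodesic}(1), hold on all of
$U\times U$.

\subsection{Factorization of the propagator}

\begin{prop}\label{prop:edge}
Let $\kappa_t$, $k_0$ and $U$ be as above, and let $\ell\ge0$.
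\begin{enumerate}[(1)]
\item The pullback of $\kappa_t$ to the diagonal has norm at most $Ce^{-ct}$ in
$C^\ell(U)$, for all $t>0$.
\item Let $Y$ be a polydisc and $g$ a smooth map from a neighborhood of
$\overline Y$ to $U\times U$. Suppose that $x\circ g=m\,\xi$, where $m$ is a
smooth complex function and $\xi$ is a smooth map to $\C^n\setminus\{0\}$. Then
there are smooth forms $A_{\sigma,t}$ on $Y$, indexed by numbers $\sigma\ge0$
and $t>0$, such that
\begin{gather}
m^{k_0}g^*\kappa_t=A_{\sigma,t}
\quad\text{at every point where }|m|^2=\sigma t,\label{eq:freeze}\\
\|A_{\sigma,t}\|_{C^\ell(Y)}\le Ce^{-ct}\big(1+t^{-1}e^{-c\sigma}\big),
\label{eq:frozenbound}
\end{gather}
with $C$ and $c$ independent of $\sigma$ and $t$.
\end{enumerate}
\end{prop}

\begin{proof}
For $t>1$ both parts follow from \eqref{eq:crude}, with
$A_{\sigma,t}=m^{k_0}g^*\kappa_t$. Let $t\le1$. Pullback to the diagonal
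annihilates $\cJ$, so it removes every term of \eqref{eq:expansion} with
$k\ge0$. It also annihilates $\phi$. This proves (1).

For (2), we claim that $g^*a_k=\bar m^kb_k$ with $b_k$ smooth, for each $k\ge0$.
Given a nonempty set $I=\{i_1<i_2<\cdots\}$, put
$\Xi_I=\sum_a(-1)^{a-1}\bar\xi_{i_a}\,d\bar\xi^{I\setminus\{i_a\}}$. From
$g^*d\bar x_i=\bar m\,d\bar\xi_i+\bar\xi_i\,d\bar m$ we get
\[
g^*d\bar x^I=\bar m^{|I|-1}\big(\bar m\,d\bar\xi^I+d\bar m\wedge\Xi_I\big),
\qquad
g^*(\iota\,d\bar x^I)=\bar m^{|I|}\,\Xi_I.
\]
In the second formula the terms containing $d\bar m$ have cancelled in pairs.
The first formula shows that elements of $\cJ^{k+1}$ pull back to multiples of
$\bar m^k$. Applying $\iota$ to a term \eqref{eq:generators} gives
$\bar x^\bfi(\iota\,d\bar x^I)\wedge b$ modulo $\cJ^{k+1}$, so the second
formula shows the same for $\iota\,\cJ^k$. This proves the claim.

By Lemma \ref{lem:geodesic}(1), $g^*\phi=|m|^2F$ with $F$ smooth and positive on
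$\overline Y$. Define
\[
A_{\sigma,t}=e^{-\sigma F}\Big(\frac1t\sum_{k=0}^{k_0}\sigma^km^{k_0-k}b_k
+m^{k_0}\sum_{k=-N}^{-1}t^{-k-1}g^*a_k\Big)+m^{k_0}g^*r_t.
\]
Then \eqref{eq:freeze} follows from \eqref{eq:expansion}. Since $\sigma$ is a
constant and $\min F>0$, we have
$\|\sigma^ke^{-\sigma F}\|_{C^\ell(Y)}\le Ce^{-c\sigma}$ for $0\le k\le k_0$.
This gives \eqref{eq:frozenbound}.
\end{proof}

\section{Sector coordinates and torus averages}\label{sec:average}

In this section we prove Theorem \ref{thm:estimate}. We first bound the torus
average of a holomorphic pole. We then construct charts in which Proposition
\ref{prop:edge} applies to all edges at once, and in which $h$ is invariant
under the torus.

\subsection{Averages of holomorphic poles}

Let $Y\subset\C^d$ be a polydisc centered at $0$, and let $0\le r\le d$. The
torus $(S^1)^r$ acts on $Y$ by rotating the coordinates $\zeta_1,\dots,\zeta_r$.
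We write $\langle f\rangle(\zeta)$ for the average of a function $f$ over the
orbit of $\zeta$. The following lemma is classical; compare \cite[\S5]{Sa}.

\begin{lem}\label{lem:average}
Let $\nu\in\Z_{\ge0}^r$. For every smooth function $f$ on $Y$ we have
$|\langle\zeta^{-\nu}f\rangle|\le C\|f\|_{C^{|\nu|}(Y)}$ on
$\{\zeta_1\cdots\zeta_r\ne0\}$, with $C$ independent of $f$.
\end{lem}

\begin{proof}
Taylor's formula in the first variable, with integral remainder, gives
\[
f=\sum_{a+b<\nu_1}\zeta_1^a\bar\zeta_1^b\,f_{ab}(\zeta_2,\dots,\zeta_d)
+\sum_{a+b=\nu_1}\zeta_1^a\bar\zeta_1^b\,f_{ab}(\zeta),
\]
where $\|f_{ab}\|_{C^{|\nu|-\nu_1}}\le C\|f\|_{C^{|\nu|}}$. The first sum
contributes nothing to $\langle\zeta^{-\nu}f\rangle$, since $a-b\ne\nu_1$ there.
Expand the coefficients of the second sum in $\zeta_2$ in the same way, and
continue up to $\zeta_r$. The terms that remain are bounded by
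$C|\zeta^\nu|\,\|f\|_{C^{|\nu|}}$.
\end{proof}

\subsection{Sector coordinates}

\begin{lem}\label{lem:sectors}
Let $\lambda_1,\dots,\lambda_N$ be nonzero linear forms spanning the dual of
$\C^d$. There are finitely many polynomial maps $\beta:\C^d\to\C^d$ and smooth
functions $\psi_\beta$ on $\C^d$, with $\beta$ proper on $\supp\psi_\beta$, such
that:
\begin{enumerate}[(1)]
\item $\int\alpha=\sum_\beta\int\psi_\beta\,\beta^*\alpha$ for every integrable
form $\alpha$ of top degree;
\item each $\lambda_i\circ\beta$ is the product of one of the monomials
$\zeta_a\zeta_{a+1}\cdots\zeta_d$ and a polynomial without zeros on
$\supp\psi_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(\C)$ with $\chi\ge0$ and $\chi=1$ on the closed unit
disc. It extends smoothly to $\mathbb P^1$. For a permutation $\pi$ of
$\{1,\dots,N\}$, put
\[
\chi_\pi=\prod_{i<j}\chi\big(\lambda_{\pi(i)}/\lambda_{\pi(j)}\big)
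\qquad\text{on }\{\lambda_1\cdots\lambda_N\ne0\}.
\]
At each point some permutation puts the $|\lambda_i|$ in increasing order. Hence
$\sum_\pi\chi_\pi\ge1$, and the functions $\chi_\pi/\sum_{\pi'}\chi_{\pi'}$ form
a partition of unity outside a null set.

We construct one map $\beta$ for each $\pi$. Relabel the forms so that $\pi$ is
the identity. Let $b_1,\dots,b_d$ be, in order, those $\lambda_i$ that are not
linear combinations of their predecessors. They form a basis, and we define
$\beta$ by
\[
b_a\circ\beta=\zeta_a\zeta_{a+1}\cdots\zeta_d.
\]
It maps $(\C^*)^d$ biholomorphically onto $\{b_1\cdots b_d\ne0\}$. Given $i$,
let $b_a$ be the last basis element selected from $\lambda_1,\dots,\lambda_i$.
Then $\lambda_i$ is a combination of $b_1,\dots,b_a$. So
$\lambda_i\circ\beta=\zeta_a\cdots\zeta_d\,f_i$ for a polynomial $f_i$.

On the open set $O=\{f_1\cdots f_N\ne0\}$, each
$(\lambda_i/\lambda_j)\circ\beta$ is a unit times either a monomial or the
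inverse of a monomial. It is therefore a holomorphic map $O\to\mathbb P^1$.
Consequently
\[
\psi_\beta=\Big(\chi_\pi\Big/\sum_{\pi'}\chi_{\pi'}\Big)\circ\beta
\]
extends smoothly to $O$. Where $\chi_\pi\ne0$ we have
$|\lambda_i|\le C|\lambda_j|$ for all $i\le j$. So where $\psi_\beta\ne0$ we
have $|f_i|\ge1/C$ for all $i$, and $|\zeta_a|\le C$ for $a<d$. By the first
bound, $\psi_\beta$ extends by zero to a smooth function on $\C^d$ with support
in $O$. By the second bound and the identity $\zeta_d=b_d\circ\beta$, the map
$\beta$ is proper on this support. This proves (2), and (1) is the change of
variables formula.
\end{proof}

Fix a point $(p_v)\in X$. Call two distinct vertices $v,v'$ \textbf{close} if
$p_v=p_{v'}$. Choose small coordinate neighborhoods $U_v$ of $p_v$, using the
same neighborhood, coordinates and frame for close vertices, and neighborhoods
with disjoint closures otherwise. We require that $\tilde\rho=\rho$ on
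$U_v\times U_v$. We also require that Proposition \ref{prop:edge} applies with
$U=U_v$ to each of the finitely many $\kappa_{e,t}$ in \eqref{eq:term} for which
$e$ has both endpoints at $p_v$. Regard $\Omega=\prod_vU_v$ as an open subset of
$\C^d$, $d=n|\vG_0|$, with coordinates $z_v\in\C^n$.

\begin{prop}\label{prop:charts}
Let $Z\subset\Omega$ be compact. There are finitely many triples
$(Y,\beta,\psi)$, where $Y\subset\C^d$ is a polydisc centered at $0$, $\beta$ is
a smooth map from a neighborhood of $\overline Y$ to $\Omega$, and
$\psi\in C_c^\infty(Y)$, such that
\begin{equation}\label{eq:charts}
\int_X\alpha=\sum_{(Y,\beta,\psi)}\int_Y\psi\,\beta^*\alpha
\end{equation}
for every integrable form $\alpha$ of top degree vanishing outside $Z$. For each
triple there is an integer $0\le r\le d$ with the following properties.
\begin{enumerate}[(1)]
\item For close $v,v'$ we have $(z_v-z_{v'})\circ\beta=m_{vv'}\,\xi_{vv'}$,
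where $m_{vv'}$ is a possibly empty product of distinct variables among
$\zeta_1,\dots,\zeta_r$, and $\xi_{vv'}$ is a smooth map to
$\C^n\setminus\{0\}$.
\item The function $h\circ\beta$ is invariant under $(S^1)^r$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:sectors} to the components of all the $z_v$ and of all the
differences $z_v-z_{v'}$ with $v,v'$ close. For each resulting $\beta$, the set
$\supp\psi_\beta\cap\beta^{-1}(Z)$ is compact. By a partition of unity, it
suffices to find oriented smooth coordinates with properties (1) and (2) around
each point $\zeta^0$ of this set.

The monomials in Lemma \ref{lem:sectors}(2) are totally ordered by divisibility.
Let $m_{vv'}$ be the lowest of those belonging to the $n$ components of
$z_v-z_{v'}$. Then $(z_v-z_{v'})\circ\beta=m_{vv'}\xi_{vv'}$ with $\xi_{vv'}$
holomorphic and $\xi_{vv'}(\zeta^0)\ne0$. Move the variables that do not vanish
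at $\zeta^0$ from $m_{vv'}$ into $\xi_{vv'}$. Renumber the variables so that
those still occurring in some $m_{vv'}$ are $\zeta_1,\dots,\zeta_r$, and
translate the others so that $\zeta^0=0$. Now (1) holds near $0$. By Lemma
\ref{lem:geodesic}(1),
\begin{equation}\label{eq:hmonomial}
h\circ\beta=G\,|\zeta_1|^{2\mu_1}\cdots|\zeta_r|^{2\mu_r},
\end{equation}
where $G$ is smooth and positive and all $\mu_a\ge1$.

If $r=0$, condition (2) is empty. Otherwise replace $\zeta_1$ by
$G^{1/(2\mu_1)}\zeta_1$. The differential of this function at $0$ is a positive
multiple of $d\zeta_1$, so this is an orientation-preserving smooth change of
coordinates near $0$. It changes each $m_{vv'}$ by a positive smooth factor,
which we move into $\xi_{vv'}$. In the new coordinates \eqref{eq:hmonomial}
holds with $G=1$, and (2) follows.
\end{proof}

The last change of coordinates is not holomorphic. This does no harm, since
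Proposition \ref{prop:edge} allows arbitrary smooth maps.

\subsection{Proof of Theorem \ref{thm:estimate}}

\begin{proof}
By a finite partition of unity on $X$, we may assume that $\Phi$ is supported in
a fixed compact subset $Z$ of a set $\Omega$ as above. By \eqref{eq:charts}, it
suffices to treat one triple $(Y,\beta,\psi)$ and one term \eqref{eq:term}.
Write the top-degree part of
\[
\psi\,\beta^*\Big(\gamma\wedge\bigwedge_e\pi_e^*\kappa_{e,t_e}\wedge\Phi\Big)
\]
as $f_\bft\,dV$, where $dV$ is the Euclidean volume form of $Y$. Both $dV$ and
$h\circ\beta$ are invariant under the torus. Hence, for every $\ep\ge0$,
\begin{equation}\label{eq:invariance}
\Big|\int_{\{h\circ\beta>\ep\}}f_\bft\,dV\Big|
=\Big|\int_{\{h\circ\beta>\ep\}}\langle f_\bft\rangle\,dV\Big|
\le\int_Y|\langle f_\bft\rangle|\,dV.
\end{equation}

Put $m_e=m_{vv'}$ if the edge $e$ joins close vertices $v,v'$, and $m_e=1$
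otherwise. Let $k_e$ be $n$ plus the number of derivatives in $\kappa_{e,t}$,
and define $\nu$ and $\ell$ by
\[
\zeta^\nu=\prod_em_e^{k_e},\qquad \ell=|\nu|.
\]
For every edge $e$ there are forms $A^e_{\sigma,t}$ satisfying
\eqref{eq:freeze} and \eqref{eq:frozenbound} with $\kappa_t=\kappa_{e,t}$,
$g=\pi_e\circ\beta$, $m=m_e$ and $k_0=k_e$. If $e$ joins close vertices, this is
Proposition \ref{prop:edge}(2). Otherwise take
$A^e_{\sigma,t}=g^*\kappa_{e,t}$. The bound then follows from Proposition
\ref{prop:edge}(1) for a self-loop, and from \eqref{eq:crude} for the remaining
edges.

Fix $\bft$ and a point $\zeta^0\in Y$ with $\zeta^0_1\cdots\zeta^0_r\ne0$. Put
$\sigma_e=|m_e(\zeta^0)|^2/t_e$. With these numbers held fixed, let
$\tilde f\,dV$ be the top-degree part of the smooth form
\[
\psi\,\beta^*\gamma\wedge\bigwedge_eA^e_{\sigma_e,t_e}\wedge\beta^*\Phi
\]
on $Y$. Each $|m_e|$ is constant on the orbit of $\zeta^0$. So
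\eqref{eq:freeze} shows that $f_\bft=\zeta^{-\nu}\tilde f$ on the whole of this
orbit. Lemma \ref{lem:average} and \eqref{eq:frozenbound} give
\[
|\langle f_\bft\rangle(\zeta^0)|\le C\|\tilde f\|_{C^\ell(Y)}
\le C\|\Phi\|_{C^\ell}\prod_ee^{-ct_e}\big(1+t_e^{-1}e^{-c\sigma_e}\big),
\]
with constants independent of $\zeta^0$, $\bft$ and $\Phi$.

Now $e^{-c\sigma_e}\le C\sigma_e^{-\delta}
=Ct_e^\delta|m_e(\zeta^0)|^{-2\delta}$. Also
$1\le Ct_e^{\delta-1}e^{ct_e/2}$, because $\delta<1$. Since $Y$ is bounded and
$m_e$ divides $\zeta_1\cdots\zeta_r$, both $1$ and $|m_e|^{-2\delta}$ are at
most $C|\zeta_1\cdots\zeta_r|^{-2\delta}$. Therefore, almost everywhere on $Y$,
\[
|\langle f_\bft\rangle|\le C\|\Phi\|_{C^\ell}\,
|\zeta_1\cdots\zeta_r|^{-2\delta|\vG_1|}\prod_et_e^{\delta-1}e^{-ct_e/2}.
\]
As $\delta|\vG_1|<1$, the right-hand side is integrable over $Y$. Inserting this
bound in \eqref{eq:invariance} proves the theorem.
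\end{proof}

\section{Comparison of the three renormalizations}\label{sec:comparison}

It remains to pass to the limit under the integral over the Schwinger
parameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\ep\ge0$ put $J_\ep(\bft)=\int_{\{h>\ep\}}\Theta_\bft(\Phi)$. For fixed
$\bft$ the form $\Theta_\bft(\Phi)$ is smooth on $X$, and $\{h=0\}$ is a null
set. Hence $J_0(\bft)=\int_X\Theta_\bft(\Phi)$, and $J_\ep(\bft)\to J_0(\bft)$
as $\ep\to0$.

Let $\bfs$ range over a compact subset of the domain $\Re s_e>-1/|\vG_1|$.
Choose $0<\delta<1/|\vG_1|$ such that $\Re s_e>-\delta$ on this subset. By
Theorem \ref{thm:estimate}, the functions $\bft^{[\bfs]}J_\ep(\bft)$ are bounded
by $\|\Phi\|_{C^\ell}$ times a single integrable function of $\bft$, uniformly
in $\ep$ and $\bfs$. In particular,
\[
W(\vG,\Phi,\bfs):=\int_{(0,\infty)^{|\vG_1|}}\bft^{[\bfs]}J_0(\bft)\,d\bft
\]
converges absolutely, is holomorphic in $\bfs$, and is bounded by
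$C\|\Phi\|_{C^\ell}$. It is thus a current as a function of $\Phi$, and its
definition does not involve $\tilde\rho$. We identify it with each
renormalization.

\emph{Heat kernel.} By absolute convergence, the integral over
$(\ep,L)^{|\vG_1|}$ tends to $W(\vG,\Phi,\bfs)$ as $\ep\to0$ and $L\to\infty$.

\emph{Cauchy principal value.} Let $\ep>0$. On the compact set $\{h\ge\ep\}$
distinct vertices stay apart. So $|\Theta_\bft(\Phi)|\le C\prod_ee^{-ct_e}$
there, with $C$ depending on $\ep$ and $\Phi$, by \eqref{eq:crude} and, for
self-loops, Proposition \ref{prop:edge}(1). Since $\Re s_e>-1$, Fubini's theorem
gives
\[
\int_{\{h>\ep\}}\int_{(0,\infty)^{|\vG_1|}}
\bft^{[\bfs]}\,\Theta_\bft(\Phi)\,d\bft
=\int_{(0,\infty)^{|\vG_1|}}\bft^{[\bfs]}J_\ep(\bft)\,d\bft.
\]
By dominated convergence, this tends to $W(\vG,\Phi,\bfs)$ as $\ep\to0$.

\emph{Zeta function.} When all $\Re s_e$ are large, the first bound in
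\eqref{eq:crude} shows that $\bft^{[\bfs]}\,d\bft\wedge\Theta_\bft(\Phi)$ is
integrable on $(0,\infty)^{|\vG_1|}\times X$. By Fubini's theorem its integral
is $W(\vG,\Phi,\bfs)$. So $W(\vG,\Phi,\bfs)$ is the required analytic
continuation.
\end{proof}

\begin{rem}
In \cite{WY1,WY2} the principal value is also written on the Fulton--MacPherson
compactification \cite{FM}. There $h$ may be any function that is locally a
positive smooth multiple of $|g|^2$, with $g$ holomorphic and vanishing exactly
on the boundary. Our proof covers these cutoffs as well. By Lemma
\ref{lem:sectors}(2), the ideal of every diagonal pulls back to a principal
ideal near $\zeta^0$, so the polynomial map $\beta$ lifts holomorphically to the
compactification. The pullback of $g$ vanishes exactly on
$\{\zeta_1\cdots\zeta_r=0\}$, and is therefore a monomial times a unit. This
gives \eqref{eq:hmonomial}, and the rest of the proof is unchanged.
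\end{rem}

\end{document}
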